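\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\let\epsilon\varepsilon
\def\Z{\mathbb Z}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\I{{\bf 1}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\var{\operatorname{var}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The critical rate of memory decay for process discrimination.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two independent binary time series are observed, and one has to tell, in the limit, whether they have the same distribution.
D.~Ryabko proved that this cannot be done for $B$-processes.
We show that it cannot be done even for $B$-processes whose conditional probabilities given the past are uniformly as close to $1/2$ as one wishes, and change by at most $Cn^{-1/2}$ when all but the last $n$ symbols are altered. Here $C$ is an absolute constant.
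The rate is exact: with $o(n^{-1/2})$ in its place, discrimination becomes possible.
It is also possible for the class of all $\alpha$-mixing processes, with no assumption on the mixing rate.
The proof constructs a positive $g$-function with variations $O(n^{-1/2})$ and several stationary distributions, which answers a question of Berger, Conache, Johansson and \"Oberg.
\end{abstract}

\section{Introduction}
How fast must a source forget its past for us to be able to recognize that two samples both come from it?
Finite memory is enough, and ergodicity is not.
In this work we find the rate of forgetting at which the problem turns from solvable to unsolvable.

We use the setting of \cite{dr}. A {\em discrimination procedure} $D$ is a sequence of maps $D_n:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$, applied to the first $n$ terms of two independent sequences $x$ and $y$. The output 1 stands for ``different distributions''.
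The procedure is {\em asymptotically correct} for a class $\C$ of processes if, for all $\mu,\mu'\in\C$,
$$
\lim_{n\to\infty}\E_{\mu\times\mu'}D_n=\I\{\mu\ne\mu'\}.
$$
D.~Ryabko \cite{dr} (see also \cite[Section 3.4]{book}) showed that no procedure is asymptotically correct for the $B$-processes, although these processes can be consistently estimated in $\bar d$-distance \cite{ow}.
To our knowledge this has remained the strongest negative result on discrimination; the recent impossibility theorems \cite{yao1,yao2} concern other hypotheses.
On the positive side, the problem is known to be solvable under assumptions on mixing rates, see e.g.\ \cite{clu}.

The construction in \cite{dr} gives no control over conditional probabilities.
We prove impossibility within the much smaller class of $B$-processes that are uniformly small perturbations of a fair coin, with variations (defined below) of order $n^{-1/2}$, and we prove that this order is optimal.
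Under any slower rate, a procedure that detects all differences has a false alarm probability with upper limit 1 on some process of the class; the argument of \cite{dr} gives a bound close to $1/2$.

The problem is tied to that of phase transitions for chains with complete connections.
Bramson and Kalikow \cite{bk} found positive continuous conditional probabilities that are shared by two stationary processes.
Berger, Hoffman and Sidoravicius \cite{bhs} gave such an example with variations in $\ell^p$, for any given $p>2$.
There are no examples if the variations are square summable \cite{jo}, are $o(n^{-1/2})$ \cite{jop}, or are at most a small multiple of $n^{-1/2}$ \cite{bcjo}.
The existence of an example with variations $O(n^{-1/2})$ is posed as an open problem in \cite{bcjo}. We need such an example, and most of the proof is spent on building it.

We now fix the notation. A {\em process} is a stationary distribution on $\{0,1\}^{\Z}$. Unless stated otherwise, the set of processes carries the weak topology, in which it is compact.
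A {\em kernel} is a continuous function $g$ of the past $x_{<0}$ with values in $(0,1)$. A process $\rho$ {\em has kernel} $g$ if $\rho(x_0=1|x_{<0})=g(x_{<0})$ a.s.
The {\em variations} of a function $g$ of the past are
$$
\var_n g=\sup\{|g(x)-g(x')|:\ x_i=x'_i\text{ for }-n\le i\le -1\}.
$$
A kernel has {\em order} $r$ if $\var_r g=0$; it then defines a unique process, which is aperiodic and Markov.
The distance $\bar d(\mu,\mu')$ is the least value of $\P(x_0\ne y_0)$ over stationary couplings of $\mu$ and $\mu'$. It is a complete metric.
The {\em $B$-processes} are the $\bar d$-limits of aperiodic ergodic Markov processes of finite order.
We use Ornstein's theorem that every finite-valued stationary coding of an i.i.d.\ sequence (with arbitrary values) is a $B$-process; see \cite{orn} and \cite[Chapter IV]{sh}.
A process $\mu$ is {\em $\alpha$-mixing} if $\alpha_\mu(N)\to0$, where $\alpha_\mu(N)=\sup|\mu(A\cap A')-\mu(A)\mu(A')|$ over $A\in\sigma(x_{\le0})$ and $A'\in\sigma(x_{\ge N})$.

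Finally, for a sequence $v=(v_0,v_1,\dots)$ of positive numbers, let $\B(v)$ be the class of $B$-processes that have a kernel $g$ with
$$
|g-1/2|\le v_0\qquad\text{and}\qquad \var_n g\le v_n\quad\text{for all }n\ge1.
$$

\section{Main results}

Our principal result is Theorem~\ref{th}. The last part of its proof alternates between one process and several, as in \cite{dr}, which in turn follows \cite{br}. The main difficulty is to make this alternation possible inside $\B(v)$.

\begin{theorem}\label{th}
There are absolute constants $C_1,C_2,\dots$ with the following property.
Let $v$ be a positive sequence, and let $D$ satisfy $\E_{\mu\times\mu'}D_n\to1$ for all distinct $\mu,\mu'\in\B(v)$.
\begin{itemize}
\item[(i)] If $\liminf\sqrt n\,v_n>C_d$, then $\limsup\E_{\rho\times\rho}D_n\ge1-2^{-d}$ for some $\rho\in\B(v)$.
\item[(ii)] If $\sqrt n\,v_n\to\infty$, then $\limsup\E_{\rho\times\rho}D_n=1$ for some $\rho\in\B(v)$.
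\end{itemize}
\end{theorem}

The case $d=1$ gives the following statement, which contains the theorem of \cite{dr}.

\begin{corollary}\label{cor}
There is a constant $C$ such that, for every $\gamma>0$, no procedure is asymptotically correct for the $B$-processes having a kernel with $|g-1/2|\le\gamma$ and $\var_n g\le Cn^{-1/2}$ for all $n\ge1$.
\end{corollary}

The next theorem shows that in Corollary~\ref{cor} the rate cannot be improved, and that the $B$ property cannot be replaced by $\alpha$-mixing or, consequently, by the weak Bernoulli property.

\begin{theorem}\label{pos}
An asymptotically correct procedure exists for each of the following classes.
\begin{itemize}
\item[(a)] All processes having a kernel $g$ with $\limsup\sqrt n\,\var_n g<2\inf\min(g,1-g)$. This includes all kernels with $\var_n g=o(n^{-1/2})$. Here the answer is a.s.\ correct from some time on.
\item[(b)] All $\alpha$-mixing processes.
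\end{itemize}
\end{theorem}

Thus, for $v_0<1/2$ and $v_n=cn^{-1/2}$, discrimination in $\B(v)$ is possible if $c<1-2v_0$ and impossible if $c>C_1$. We do not determine the critical constant.

Theorem~\ref{th} rests on the following proposition, whose case $g_*=1/2$, $d=1$ is the example asked for in \cite{bcjo}.

\begin{proposition}\label{pr}
For each $d\ge1$ there is a constant $C_d$ such that, for every finite-order kernel $g_*$ with values in $[1/3,2/3]$ and every $\delta>0$, there are $2^d$ distinct $B$-processes with a common kernel $g$ satisfying
$$
|g-g_*|\le\delta\qquad\text{and}\qquad\var_n(g-g_*)\le C_d\,n^{-1/2}\quad\text{for all }n\ge1.
$$
\end{proposition}

{\em Proof of Proposition~\ref{pr} and Theorem~\ref{th}:}
Step~1 proves the proposition. Step~2 applies it repeatedly to obtain Markov processes $\rho_j$ and their $\bar d$-limit $\rho$. Step~3 shows that $D$ fails on $\rho$.

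From \cite{bhs} we take the idea of a hierarchy of time scales, located by marker words, in which each scale passes a bit to the one below by means of a weak bias.
At the rate $n^{-1/2}$ each such transmission fails with probability bounded away from 0, so a bit that is simply copied downwards gets lost.
We use counters with feedback instead: a failure changes a counter by only one unit, while the counters of different processes at the $k$th scale differ by an amount of order $k$.
The other tools are classical: markers that are unaffected by the coding (cf.\ \cite{ks}), a count of faulty paths in the manner of Peierls and Toom \cite{toom}, and the representation of an extremal state of a monotone system as a coding of i.i.d.\ variables (cf.\ \cite{bs}).

\medskip
{\em Step 1.} We construct the kernel $g$ and processes $\mu_\sigma$, $\sigma\in\{0,1\}^d$.

{\em Step 1.0: parameters.}
Put $\epsilon=10^{-5}$ and $L=144/\epsilon$. Fix an integer $J$ with $(47/48)^J\le\epsilon/3$, and let
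$$
T=5J,\qquad C_d=32^{2d+1}\sqrt{3TL},\qquad a_k=32^{-k},\qquad \ell_k=4^k,\qquad n_k=L\cdot32^{2k}.
$$
Note that $a_k^2n_k=L$ and $a_k\ell_k^2=2^{-k}$.

Let $r\ge1$ be an order of $g_*$, and let $\nu$ be the process with kernel $g_*$. Since $\nu$ is Markov with positive transition probabilities, there is a nonincreasing sequence $\psi$ with $\Psi:=\sum_{j\ge1}\psi(j)<\infty$ such that
\begin{equation}\label{eq:psi}
|\nu(A\cap A')-\nu(A)\nu(A')|\le\psi(j)\nu(A)\nu(A')\qquad\text{for }A\in\sigma(x_{\le s}),\ A'\in\sigma(x_{\ge s+j}).
\end{equation}
The integers $k>K$ are called {\em levels}. Here $K\ge2$ is so large that $a_K\le\delta$, $\ell_K\ge K+2r+2$, $n_K\ge\Psi$ and $\psi(n_K)\le1/2$. Three more conditions, each true for all large $K$, appear below. The number $K$ depends on $g_*$ and $\delta$, but $C_d$ does not.

{\em Step 1.1: cells and the skeleton.}
A {\em cell of level $k$} is an occurrence of one of the words
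$$
0\,1^k\,0^r\,\underline{10}\,0^r\quad(\text{sign }+1),\qquad\qquad 0\,1^k\,0^r\,\underline{01}\,0^r\quad(\text{sign }-1).
$$
Its {\em position} is that of its first 1.
Changing the sign of a cell moves an isolated 1, and so preserves all maximal runs of two or more 1s.
It also preserves the set of cells and the signs of the other cells. Indeed, if the $2r+2$ symbols following another such run include an underlined symbol of our cell, then they include its run $1^k$, so they do not complete a cell either before or after the change.

The {\em skeleton} $\omega(x)$ is the sequence obtained from $x$ by making all signs $+1$.
The two words above involve the same transitions of the chain $\nu$ in a different order. Hence changing the sign of the cell at a given position, if there is one, preserves $\nu$. It follows that
\begin{equation}\label{eq:fair}
\text{under $\nu$, given the skeleton, the signs are independent and uniform on $\{\pm1\}$.}
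\end{equation}

Let $\xi_t=0$ if an occurrence of $1^K$ ends in $[t-2r-2,t-1]$, and let $\xi_t=x_t-g_*(x_{<t})$ otherwise.
The first case applies whenever $[t-r,t]$ contains an underlined symbol of a cell, so $\xi_t$ depends on the skeleton only.
Under $\nu$ the $\xi_t$ are martingale differences bounded by 1. For large $K$,
\begin{equation}\label{eq:xi}
\E_\nu\xi_t^2\ge\tfrac29\left(1-(2r+2)(2/3)^K\right)\ge\tfrac15.
\end{equation}

{\em Step 1.2: transmissions.}
Let $m_k$ be the least integer with $\pi_k:=\nu(01^{m_k})\le1/(4n_k)$. Then $\pi_k\ge1/(12n_k)$ and $2\le m_k<n_k$.
Call $s$ a {\em $k$-start} if the word $01^{m_k}$ begins at $s$ and at none of $s+1,\dots,s+n_k$.
This event is determined by $x_{[s,s+2n_k)}$.

The {\em transmission} of a $k$-start $s$ is the interval $[s+2n_k,s+3n_k)$. Distinct $k$-starts are more than $n_k$ apart, so their transmissions are disjoint.
Cut each transmission into {\em blocks} of length $2\ell_k$.
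The {\em key} of a block $I$ is the first cell of level $k$ that lies entirely in the first half of $I$. A cell is the key of at most one block.
Let $c_I$ be the sign of the key, with $c_I=0$ if there is no key. Let $S_I$ be the sum of $\xi_t$ over the second half of $I$. Both are functions of $x_I$.
Summing over the blocks of the transmission, put
$$
V_{k,s}=\sum_I c_I^2S_I^2,\qquad\qquad \hat b_{k,s}=\I\Big\{\sum_I c_IS_I>0\Big\}.
$$
The starts, the positions of the keys, $S_I$ and $V_{k,s}$ depend on the skeleton only.

All our processes are built from a sample $X$ of $\nu$ and an independent i.i.d.\ sequence $(U_t)$, uniform on $[0,1]$. We keep the skeleton $\omega=\omega(X)$ and choose the signs anew.
To {\em send} a bit $b$ in the transmission of a $k$-start $s$ means to give the key of each of its blocks $I$ the sign $+1$ if and only if
\begin{equation}\label{eq:send}
U_t<\tfrac12\big(1+a_k(2b-1)S_I\big),
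\end{equation}
where $t$ is the position of the key. Note that $|a_kS_I|\le8^{-k}$.
A cell that is not used for sending gets the sign $+1$ if and only if $U_t<1/2$.

Let $f_{k,s}(b)$ be the value of $\hat b_{k,s}$ that results from sending $b$.
By (\ref{eq:send}), each $c_IS_I$ is nondecreasing in $b$, whatever the sign of $S_I$. So $f_{k,s}$ is a nondecreasing map of $\{0,1\}$ to itself, determined by $(X,U)$.
If $s$ is not a $k$-start, set $\hat b_{k,s}=0$ and $f_{k,s}\equiv0$.

{\em Step 1.3: faults.}
Let $s_k(t)$ be the last $k$-start in $[t-Tn_k,t-4n_k]$; if there is none, let $s_k(t)=t-Tn_k$.
Call $(k,t)$ {\em faulty} if $f_{k,s_k(t)}$ is not the identity. We show that
\begin{equation}\label{eq:fault}
\P\big((k,t)\text{ is faulty}\big)\le\epsilon
\end{equation}
by bounding three probabilities by $\epsilon/3$.

First, consider the absence of a start. Occurrences of $01^{m_k}$ cannot overlap, so by (\ref{eq:psi}) a given $s$ is a $k$-start with probability at least $\pi_k-(n_k+\Psi)\pi_k^2\ge\pi_k/2$.
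An interval of length $n_k$ contains at most one $k$-start, so it contains one with probability at least $1/24$.
Take the $J$ intervals of length $n_k$ that begin at $t-Tn_k+4in_k$, $0\le i<J$. The corresponding events are determined by stretches of $X$ at least $n_k$ apart.
By (\ref{eq:psi}), each has probability at least $1/48$ given the earlier ones. Thus $[t-Tn_k,t-4n_k]$ contains no $k$-start with probability at most $(47/48)^J\le\epsilon/3$.

Second, consider small values of $V_{k,s}$. Define $V_{k,s}$ by the same formula for every $s$, start or not.
With $w=k+2r+3$, a block has no key with probability at most $(1-3^{-w})^{\lfloor\ell_k/w\rfloor}$, which is at most $1/30$ for large $K$.
The martingale property and (\ref{eq:xi}) give $\E c_I^2S_I^2\ge\ell_k(1/5-1/30)=\ell_k/6$, so $\E V_{k,s}\ge n_k/12$.
The $n_k/(2\ell_k)$ terms of $V_{k,s}$ lie in $[0,\ell_k^2]$, so by (\ref{eq:psi}) its variance is at most $(1+2\Psi)n_k\ell_k^3/2$.
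The event that $s$ is a start depends only on symbols preceding those that determine $V_{k,s}$.
By Chebyshev's inequality and (\ref{eq:psi}), the probability that some $k$-start $s\in[t-Tn_k,t-4n_k]$ has $V_{k,s}<n_k/24$ is at most
$$
Tn_k\pi_k(1+\Psi)\cdot288(1+2\Psi)\ell_k^3/n_k=O(16^{-k}).
$$
This is at most $\epsilon/3$ for large $K$.

Third, condition on $X$ and suppose that $s=s_k(t)$ is a start with $V_{k,s}\ge n_k/24$.
When $b$ is sent, $\sum_Ic_IS_I$ has mean $(2b-1)a_kV_{k,s}$ and variance at most $V_{k,s}$.
Hence $f_{k,s}(b)\ne b$ with probability at most $1/(a_k^2V_{k,s})\le24/L$. The two values of $b$ together give $48/L=\epsilon/3$. This proves (\ref{eq:fault}).

{\em Step 1.4: the counters and the processes $\mu_\sigma$.}
For $k>K-d$ put $h(k)=\lceil(k-K)/d\rceil$.
For any sequence $x$ define {\em counters} $p_k(t)\in\{0,\dots,h(k)\}$ by $p_k\equiv0$ for $K-d<k\le K$, and
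\begin{equation}\label{eq:p}
p_k(t)=p_{k-d}(s)+\hat b_{k,s},\qquad s=s_k(t),\quad k>K.
\end{equation}
By induction on $k$, $p_k(t)$ is a function of $x_{[t-2Tn_k,t)}$.
We want the bit sent in the transmission of each $k$-start $s$ to be
\begin{equation}\label{eq:b}
b_{k,s}=\I\{p_{k+2d}(s)-p_{k-d}(s)\ge2\}.
\end{equation}
To achieve this, fix $(X,U)$ and consider the following system in the unknowns $q_k(t)\in\{0,\dots,h(k)\}$:
\begin{equation}\label{eq:q}
q_k(t)=q_{k-d}(s)+f_{k,s}\big(\I\{q_{k+2d}(s)-q_{k-d}(s)\ge2\}\big),\qquad s=s_k(t),\quad k>K,\ t\in\Z.
\end{equation}
It splits into $d$ separate systems, one for each residue of $k$ modulo $d$.
The right-hand side is nondecreasing in $q_{k+2d}(s)$. It is also nondecreasing in $q_{k-d}(s)$, because when the first term grows by 1 the second falls by at most 1.

Let $\sigma$ assign a value $\sigma(k)\in\{0,1\}$ to each residue class. For $m>K$, call $(k,t)$ {\em free} if $K<k\le m$ and $t\ge-3Tn_m$.
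Put $q^m_k(t)=\sigma(k)h(k)$ at the pairs that are not free, and define $q^m$ at the free pairs by (\ref{eq:q}), using induction on $t$.

Consider a class with $\sigma=1$. By monotonicity and induction on $t$, on this class $q^m$ dominates both $q^{m+1}$ and every solution of (\ref{eq:q}). So the integers $q_k^m(t)$ stabilize as $m\to\infty$, and their limit is the largest solution.
In the same way, on a class with $\sigma=0$ they stabilize at the smallest solution.
Denote the limit by $q$. Being extremal on each class, it is a function of $(X,U)$ that commutes with the shift.

Let $x^\sigma$ be obtained by sending $\I\{q_{k+2d}(s)-q_{k-d}(s)\ge2\}$ in the transmission of every $k$-start $s$, for all levels $k$, and let $\mu_\sigma$ be its distribution.
Comparing (\ref{eq:p}) and (\ref{eq:q}) by induction on $k$, we see that the counters of $x^\sigma$ are $p=q$.

The sequence $x^\sigma$ is a stationary coding of $(X,U)$. The sequence $X$ is itself a stationary coding of i.i.d.\ uniform variables $U'_t$: put $X_t=\I\{U'_t<g_*(X_{<t})\}$, and note that $r$ consecutive values $U'_t<1/3$ produce $1^r$ whatever the past. Therefore $\mu_\sigma$ is a $B$-process.

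{\em Step 1.5: the processes $\mu_\sigma$ are distinct.}
It suffices to show that
\begin{equation}\label{eq:dist}
\mu_\sigma\big(p_{k_0}(0)=\sigma(k_0)\big)\ge3/4\qquad\text{for }K<k_0\le K+d.
\end{equation}
The array $h(k)-q_k^m(t)$ satisfies (\ref{eq:q}) at the free pairs with $1-f_{k,s}(1-b)$ in place of $f_{k,s}(b)$, and this substitution leaves the faulty pairs unchanged. So the argument below, given for $\sigma(k_0)=1$, covers $\sigma(k_0)=0$ as well.

Fix $m\ge k_0$ and work in the residue class of $k_0$. If the indicator in (\ref{eq:q}) is 0, then $q^m_{k-d}(s)\ge q^m_{k+2d}(s)-1$. Thus at every free pair
$$
q^m_k(t)\ge\min\{q^m_{k-d}(s)+1,\ q^m_{k+2d}(s)-1\}-\I\{(k,t)\text{ is faulty}\}.
$$
In terms of $z_k(t)=\frac23h(k)-q^m_k(t)$ this reads
\begin{equation}\label{eq:z}
z_k(t)\le\max\{z_{k-d}(s),\ z_{k+2d}(s)\}-\tfrac13+\I\{(k,t)\text{ is faulty}\},
\end{equation}
while $z\le0$ at the pairs that are not free.

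A {\em path} is a sequence $(k_i,t_i)$, $0\le i<l$, with $t_0=0$, $t_{i+1}=s_{k_i}(t_i)$, $k_{i+1}\in\{k_i-d,k_i+2d\}$ and all $k_i>K$.
Suppose that $q^m_{k_0}(0)=0$, so that $z_{k_0}(0)>0$. Follow the maximum in (\ref{eq:z}) until a pair that is not free is reached; this happens because the times decrease. Summing (\ref{eq:z}), we obtain a path of some length $l\ge1$ with more than $l/3$ faulty pairs.

Now fix the levels $k_0,\dots,k_{l-1}$ of a path.
The event $\{s_k(t)=s\}$ and the map $f_{k,s}$ are determined by the coordinates of $(X,U)$ in $[s,\infty)$.
Hence the event that $t_i=t$, together with any prescribed pattern of faults at the steps $0,\dots,i-1$, is determined by the coordinates in $[t,\infty)$.
Whether $(k_i,t)$ is faulty is determined by the coordinates before $t-n_{k_i}$.
Inequality (\ref{eq:psi}) also holds for $(X,U)$, since $U$ is i.i.d.\ and independent of $X$.
With (\ref{eq:fault}), it shows that step $i$ is faulty with probability at most $2\epsilon$, given $t_i$ and the faults at the preceding steps.
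So any $j$ prescribed steps are all faulty with probability at most $(2\epsilon)^j$.

There are at most $2^l$ sequences of levels and $2^l$ sets of steps, whence
$$
\P\big(q^m_{k_0}(0)=0\big)\le\sum_{l\ge1}4^l(2\epsilon)^{l/3}\le\sum_{l\ge1}5^{-l}=\tfrac14.
$$
Letting $m\to\infty$ gives (\ref{eq:dist}).

{\em Step 1.6: the kernel.}
Fix a past $x_{<0}$, and let $\E_*$ denote expectation over its continuation according to $g_*$.
For each level $k$, the last $3n_k$ symbols of the past determine whether a block $I$ of that level contains the time 0, and where this block lies. Put $Z_k=c_IS_I$ if there is such a block, and $Z_k=0$ otherwise.
For arbitrary numbers $u_k\in[-1,1]$ and $m\ge K$, define
\begin{equation}\label{eq:G}
\eta=x_0-g_*(x_{<0}),\qquad \Pi_m=\prod_{K<k\le m}(1+a_ku_kZ_k),\qquad G_m=\frac{\E_*(\eta\,\Pi_m)}{\E_*\Pi_m}.
\end{equation}
Then $G_K=0$, and $1/2\le\Pi_m\le2$ because $|a_kZ_k|\le8^{-k}$. We claim that
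\begin{equation}\label{eq:inc}
|G_m-G_{m-1}|\le4a_m.
\end{equation}
Let $W=(\eta-G_{m-1})\Pi_{m-1}$. Then $\E_*W=0$, and therefore
$$
G_m-G_{m-1}=a_mu_m\,\E_*(WZ_m)/\E_*\Pi_m.
$$
Since $c_I$ is known before the second half of $I$ begins, $Z_m$ is a constant plus $\sum_{t\ge0}\zeta_t$, where the $\zeta_t$, equal to $c_I\xi_t$ or to 0, are martingale differences bounded by 1.
The constant contributes nothing to $\E_*(WZ_m)$. For any function $Y$ of $x_0,\dots,x_{j-1}$ we have $|\E_*(Y\sum_{t\ge0}\zeta_t)|\le j\sup|Y|$. Apply this to each term of
$$
W=(\eta-G_{m-1})+\sum_{K<k<m}(\eta-G_{m-1})(\Pi_k-\Pi_{k-1}).
$$
The first term is a function of $x_0$. It is bounded by 1, since $G_{m-1}$ is a weighted mean of $\eta$.
The term with index $k$ is a function of $x_0,\dots,x_{2\ell_k-1}$ bounded by $2a_k\ell_k$.
Hence $|\E_*(WZ_m)|\le1+4\sum_{k>K}a_k\ell_k^2\le2$, which proves (\ref{eq:inc}).

Now take $u_k=2b_{k,s}-1$, where $s$ is the $k$-start whose transmission contains 0 and $b_{k,s}$ is given by (\ref{eq:b}); take $u_k=0$ if there is no such start.
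Then $G_m$ is a function of the last $R_m:=3Tn_{m+2d}$ symbols of the past.
By (\ref{eq:inc}), $G_m$ converges uniformly to a function $G$, and $|G-G_m|\le a_m/2$. Put $g=g_*+G$. This is a kernel, and $|g-g_*|\le a_K\le\delta$.

Given $n\ge1$, let $m\ge K$ be the least integer with $R_{m+1}>n$. Either $m=K$ or $R_m\le n$, so $\var_nG_m=0$. Consequently
$$
\var_n(g-g_*)\le a_m=C_d\,R_{m+1}^{-1/2}\le C_d\,n^{-1/2}.
$$

{\em Step 1.7: each $\mu_\sigma$ has kernel $g$.}
For $m>K+2d$, let $x^m$ be obtained by sending $\I\{q^m_{k+2d}(s)-q^m_{k-d}(s)\ge2\}$ in the transmissions of the $k$-starts $s$ with $k\le m$ and $s\ge-4Tn_m$, and using no other cell for sending.
Since $q^m$ stabilizes, $x^m\to x^\sigma$ coordinatewise.

At a free pair $(k,t)$ we have $s=s_k(t)\ge-4Tn_m$, so $q^m_k(t)=q^m_{k-d}(s)+\hat b_{k,s}(x^m)$.
Induction on $k$ gives two facts. First, every $q^m_k(t)$ is a function of $x^m_{<t}$. Second, it equals the counter $p_k(t)$ of $x^m$ if $k\le m$ and $t\ge-Tn_m$, since the recursion then involves only times at least $t-2Tn_k\ge-3Tn_m$.

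By the first fact, given $\omega$ the signs of $x^m$ can be drawn from left to right, each bit being known before its transmission begins.
Compare (\ref{eq:send}) with (\ref{eq:fair}). The joint law of $\omega$ and of the signs at positions $\le0$ has, relative to their law under $\nu$, the density
$$
\prod_I\big(1+a_{k(I)}u_Ic_IS_I\big).
$$
Here $I$ ranges over the finitely many blocks used for sending whose keys have position $\le0$, $k(I)$ is the level of $I$, and $u_I=2b-1$ for the bit $b$ sent in $I$. Note that $\omega$ and these signs determine $x_{\le0}$.

The blocks that end before time 0 contribute a positive function of $x_{<0}$, which cancels on conditioning. The remaining blocks contain 0.
If a block contains 0 but its key has a positive position, then by (\ref{eq:fair}) its factor can be inserted without changing the expectation of any function of $x_{\le0}$.
It follows that $\P(x^m_0=1|x^m_{<0})$ equals $g_*$ plus the ratio in (\ref{eq:G}), with the $u_k$ given by the bits sent in $x^m$.

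By the second fact, for $k\le m-2d$ these $u_k$ are the ones used to define $g$. Since (\ref{eq:inc}) holds for all choices of the $u_k$,
$$
\big|\P(x_0^m=1|x^m_{<0})-g(x^m_{<0})\big|\le a_{m-2d}\quad\text{a.s.}
$$
Let $F$ be a continuous function of the past. Letting $m\to\infty$, we get $\E\big[F(x^\sigma_{<0})(x_0^\sigma-g(x^\sigma_{<0}))\big]=0$ by bounded convergence.
So $\mu_\sigma$ has kernel $g$, and Proposition~\ref{pr} is proved.

\medskip
{\em Step 2.} Let $v$ and $D$ be as in Theorem~\ref{th}. We construct the process $\rho$.

{\em Step 2a.}
We recall a standard coupling bound. Let $g',g''$ be finite-order kernels with values in $[1/3,2/3]$ and processes $\rho',\rho''$. If $g'$ has order $r$ and $|g'-g''|\le\delta$, then for every $N\ge1$
\begin{equation}\label{eq:stab}
\bar d(\rho',\rho'')\le(1-3^{-r})^N+Nr\delta.
\end{equation}
Indeed, drive both chains by the same uniform variables, and take a stationary version of the pair.
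Except with probability $(1-3^{-r})^N$, there are $r$ consecutive times in $[-Nr,-1]$ at which these variables are below $1/3$, so that both chains output $1^r$.
A disagreement at time 0 then requires a time in $(-Nr,0]$ at which the chains differ after $r$ consecutive agreements. At each time this has probability at most $\delta$.

{\em Step 2b.}
Put $d_j=d$ in case (i) and $d_j=j$ in case (ii).
Call a kernel {\em admissible} if $\sup|g-1/2|<\min(v_0,1/6)$ and $\var_ng<v_n$ for all $n\ge1$.
We define integers $t_0<t_1<\cdots$ and admissible kernels $g_j$ of order $t_j$, with processes $\rho_j$, starting from $t_0=1$ and $g_0=1/2$.

Given $g_{j-1}$, choose $N\ge t_{j-1}$ such that $C_{d_j}n^{-1/2}<v_n$ for all $n\ge N$. Then choose $\delta\in(0,2^{-j}]$ so small that:
\begin{itemize}
\item $\sup|g_{j-1}-1/2|+\delta<\min(v_0,1/6)$;
\item $\var_ng_{j-1}+2\delta<v_n$ for $1\le n<N$;
\item every process with a finite-order kernel within $\delta$ of $g_{j-1}$ is within $\bar d$-distance $2^{-j}/t_{j-1}$ of $\rho_{j-1}$.
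\end{itemize}
The last condition can be met by (\ref{eq:stab}).
Apply Proposition~\ref{pr} to $g_{j-1}$, $\delta$ and $d_j$.
The resulting kernel $g$ is admissible: for $n<N$ by the choice of $\delta$, and for $n\ge N$ because $\var_ng_{j-1}=0$.
So the $2^{d_j}$ processes $\mu_\sigma$ belong to $\B(v)$. By the assumption on $D$, there is $t_j>t_{j-1}$ such that
\begin{equation}\label{eq:pow}
\E_{\mu_\sigma\times\mu_{\sigma'}}D_{t_j}\ge1-2^{-j}\qquad\text{for all }\sigma\ne\sigma'.
\end{equation}

The uniform mixture $\bar\mu_j$ of the $\mu_\sigma$ also has kernel $g$. Define
$$
g_j=\bar\mu_j(x_0=1|x_{-t_j},\dots,x_{-1}).
$$
Each value of $g_j$ is an average of $g$ over a cylinder of length $t_j$. Hence $\var_ng_j\le\var_ng$ for all $n$, and $g_j$ is admissible.
Also $|g_j-g_{j-1}|\le\delta$, because $g_{j-1}$ is constant on these cylinders.
The distribution of $t_j$ consecutive symbols under $\bar\mu_j$ is invariant for the chain defined by $g_j$, so it coincides with their distribution under $\rho_j$.

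{\em Step 2c.}
We have $\bar d(\rho_j,\rho_{j-1})\le2^{-j}/t_{j-1}$. So the $\rho_j$ converge in $\bar d$ to a process $\rho$, which is a $B$-process by definition, and
\begin{equation}\label{eq:close}
\bar d(\rho,\rho_j)\le2^{-j}/t_j.
\end{equation}
The kernels $g_j$ converge uniformly to a kernel $g_\infty$ with $|g_\infty-1/2|\le v_0$ and $\var_ng_\infty\le v_n$.
Passing to the limit in $\E_{\rho_j}[F(x_{<0})(x_0-g_j)]=0$ for continuous $F$ shows that $\rho$ has kernel $g_\infty$. Thus $\rho\in\B(v)$.

\medskip
{\em Step 3.}
Up to time $t_j$, two independent samples of $\rho_j$ are distributed as two independent samples of $\bar\mu_j$. These come from different components $\mu_\sigma$ with probability $1-2^{-d_j}$.
By (\ref{eq:close}), the distributions of $t_j$ consecutive symbols under $\rho$ and $\rho_j$ differ by at most $2^{-j}$ in total variation. Together with (\ref{eq:pow}), this gives
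$$
\E_{\rho\times\rho}D_{t_j}\ge(1-2^{-d_j})(1-2^{-j})-2^{1-j}.
$$
The right-hand side tends to $1-2^{-d}$ in case (i) and to 1 in case (ii). Theorem~\ref{th} is proved.

\bigskip
{\em Proof of Theorem~\ref{pos}:}
Step~1 proves (a) and Step~2 proves (b). Both use compactness in place of a rate of convergence, an idea used for other testing problems in \cite{nob,unif}.

{\em Step 1a.}
Theorem~1 of \cite{bcjo} states that a kernel belongs to only one process if the variations $r_n$ of the logarithm of the transition probability satisfy $\limsup\sqrt n\,r_n<2$.
If $\kappa\le g\le1-\kappa$, the variations of $\log g$ and of $\log(1-g)$ are at most $\var_ng/\kappa$, so that theorem applies to all kernels in (a).
Almost all ergodic components of a process with kernel $g$ have kernel $g$. Hence all processes in (a) are ergodic.

For rationals $0<c<2\kappa$ and an integer $N$, the kernels with $\kappa\le g\le1-\kappa$ and $\var_ng\le cn^{-1/2}$ for $n\ge N$ form a compact set in the uniform norm, by the Arzel\`a--Ascoli theorem. Passing to limits as in Step~2c above, we see that their processes form a compact set too.
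So the class in (a) is an increasing union of compact sets $\mathcal K_i$ of ergodic processes.

{\em Step 1b.}
Fix $i$, a number $\gamma>0$ and the indicator $F$ of a cylinder. Let $A_n$ denote averaging over $n$ consecutive shifts.
For each $\mu\in\mathcal K_i$ there is $m$ with $\E_\mu|A_mF-\E_\mu F|<\gamma^2$. This condition is open in $\mu$, so $m$ can be chosen below a bound $m_0$ common to all of $\mathcal K_i$.
We have $|A_nF-\E_\mu F|\le A_n|A_mF-\E_\mu F|+m/n$. By the maximal ergodic inequality, with probability at least $1-\gamma$ this is at most $\gamma+m_0/n$ for all $n$.

Hence there are $N_1<N_2<\cdots$ with the following property. For every $\mu\in\mathcal K_i$, with probability at least $1-2^{-i}$, for all $n\ge N_i$ the frequency in $x_1,\dots,x_n$ of each word of length at most $i$ is within $1/i$ of its probability.

For $N_i\le n<N_{i+1}$, let $D_n=1$ if and only if some word of length at most $i$ has frequencies in the two samples that differ by more than $2/i$.
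If the processes coincide, then a.s.\ $D_n=0$ eventually, by the Borel--Cantelli lemma. If they differ, then a.s.\ $D_n=1$ eventually, by the ergodic theorem.

{\em Step 2a.}
For $0<\gamma<1/6$ and an integer $N$, let $\mathcal F=\{\mu:\alpha_\mu(N)\le\gamma\}$. This set is compact, since the supremum defining $\alpha_\mu(N)$ can be restricted to events depending on finitely many coordinates.

Let $\mu\in\mathcal F$. An invariant event $A$ belongs, up to null sets, to both $\sigma(x_{\le0})$ and $\sigma(x_{\ge N})$. So $\mu(A)(1-\mu(A))\le\gamma$, and $\mu(A)\notin(2\gamma,1-2\gamma)$.
If every ergodic component of $\mu$ had weight at most $2\gamma$, some invariant event would have probability in $(2\gamma,4\gamma]$, which is excluded. Therefore $\mu$ has an ergodic component of weight at least $1-2\gamma$.

Let $\Delta_{m,n}$ be the total variation distance between the empirical distributions of words of length $m$ in $x_1,\dots,x_n$ and in $y_1,\dots,y_n$. We claim that for every $m$
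\begin{equation}\label{eq:tv}
\limsup_{n\to\infty}\ \sup_{\mu\in\mathcal F}\ \E_{\mu\times\mu}\Delta_{m,n}\le4\gamma.
\end{equation}
Take lengths $l_j\to\infty$ and processes $\mu_j\in\mathcal F$ along which the upper limit is attained.
To a $\mu_j$-sample of length $l_j$ associate the process obtained by repeating it periodically with a uniform random shift. Its word probabilities differ from the empirical ones by $o(1)$.
Along a subsequence, $\mu_j\to\mu\in\mathcal F$, and these random processes converge in law to a random process $\theta$ with mean $\mu$.
The left-hand side of (\ref{eq:tv}) is the expected total variation distance between the $m$-marginals of two independent copies of $\theta$.

Let $\lambda$ be the ergodic component of $\mu$ of weight at least $1-2\gamma$, and let $\tau$ be the $\theta$-measure of the set of sequences whose limiting frequencies are those of $\lambda$.
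Then $\E\tau\ge1-2\gamma$ and $\theta\ge\tau\lambda$. So $\theta$ is within $1-\tau$ of $\lambda$ in total variation, and the triangle inequality gives (\ref{eq:tv}).

{\em Step 2b.}
Enumerate the sets $\mathcal F$ with rational $\gamma$ as $\mathcal F_i$, with parameters $\gamma_i$.
By (\ref{eq:tv}) there are increasing integers $N_m\ge m$ such that $\E_{\mu\times\mu}\Delta_{m,n}\le5\gamma_i$ whenever $n\ge N_m$, $i\le m$ and $\mu\in\mathcal F_i$.
For $N_m\le n<N_{m+1}$, put $D_n=\I\{\Delta_{m,n}>1/2\}$.

An $\alpha$-mixing process $\mu$ lies in sets $\mathcal F_i$ with arbitrarily small $\gamma_i$, so $\E_{\mu\times\mu}D_n\to0$ by Markov's inequality.
Two distinct $\alpha$-mixing processes are ergodic, hence mutually singular, so the total variation distance between their $m$-marginals tends to 1.
By Jensen's inequality $\E\Delta_{m,n}$ is at least this distance. Since $\Delta_{m,n}\le1$ and $m\to\infty$ with $n$, we get $\E D_n\to1$. Theorem~\ref{pos} is proved.

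\end{document}
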